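\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{THEOREM}[section]
\newtheorem{cor}[thm]{COROLLARY}
\newtheorem{defn}[thm]{DEFINITION}
\newtheorem{lemma}[thm]{LEMMA}
\newtheorem{prop}[thm]{PROPOSITION}
\newtheorem{remark}[thm]{REMARK}

\newcommand{\fM}{{\mathfrak M}}
\newcommand{\fU}{{\mathfrak U}}
\newcommand{\fD}{{\mathfrak D}}
\newcommand{\fB}{{\mathfrak B}}
\newcommand{\mR}{{\mathbb R}}
\newcommand{\mT}{{\mathbb T}}
\newcommand{\mZ}{{\mathbb Z}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\e}{{\epsilon}}
\newcommand{\vp}{{\varphi}}
\newcommand{\G}{\Gamma}

\begin{document}

\begin{abstract}
We show that a compact metrizable space which is locally the product of $\mR^n$ with a totally disconnected space is an inverse limit of branched $n$-manifolds with at most $n+1$ sheets at each point, whose singularities come from a finite list. No smoothness, minimality or condition on holonomy is assumed, and the bound $n+1$ is optimal for every $n$. The presentation is unique up to interleaving by immersions. It can be triangulated if the space is smooth or $n\leq 3$, and for each $n\geq 4$ there are minimal examples without holonomy for which it cannot. As an application, we remove the smoothness hypothesis from the theorem of Clark and Hurder on homogeneous matchbox manifolds.
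\end{abstract}

\title{Optimal branching for topological matchbox manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}\label{sec-intro}

This paper concerns compact metrizable spaces $\fM$ in which every point has a neighborhood homeomorphic to the product of $\mR^n$, for a fixed $n\geq1$, with a compact totally disconnected space. Such a space is a \emph{matchbox manifold}, and its path components are its \emph{leaves}. Much of the literature includes a leafwise smooth structure in the definition. We do not, and we call $\fM$ \emph{smooth} when one is given.

The model for the structure theory of these spaces is the theorem of Williams \cite{Wi} that an expanding attractor is an inverse limit of branched manifolds. Tiling spaces of finite local complexity have a similar description \cite{AP,BBG,Sa}. In general, a \emph{presentation} of $\fM$ is a tower $\cP=\{p_\ell\colon M_{\ell+1}\to M_\ell\mid \ell\geq1\}$ of surjective immersions of compact branched $n$-manifolds, with a homeomorphism
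\begin{equation}\label{eq-presentation}
\fM\ \cong\ \varprojlim\,\{p_\ell\colon M_{\ell+1}\to M_\ell\}.
\end{equation}
It is \emph{flattening} if the branching of each term is undone, at a uniform scale, further up the tower. The precise definitions are in Section~\ref{sec-concepts}.

Clark, Hurder and Lukina \cite[Theorem~1.1]{CHL2} obtained presentations by triangulated branched manifolds for smooth minimal matchbox manifolds without holonomy; see also Alcalde Cuesta, Lozano Rojo and Macho Stadler \cite{ALM}. The most general result known to us is that of Lozano Rojo \cite{LR}, who treats all compact transversely zero-dimensional laminations of class $C^1$, with any holonomy, and proves a converse for cellular flattening towers. These constructions start from a transversely stable triangulation of the leaves, and this is where smoothness enters. They give no bound on the branching of the $M_\ell$.

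We remove the smoothness hypothesis and find the optimal bound. Let $\G$ be a connected graph without loops, with vertex set $V(\G)$ and edges numbered $1,\dots,k$, where $0\leq k\leq n$. Multiple edges are allowed. Set
\begin{equation}\label{eq-model}
M_\G=\big((-1,1)^n\times V(\G)\big)/\!\sim,
\end{equation}
where $\sim$ is generated by $(u,v)\sim(u,v')$ whenever an edge $e$ joins $v$ to $v'$ and $u_e\leq0$. There are finitely many such models for each $n$, and each is a union of $|V(\G)|\leq n+1$ sheets. A branched manifold is \emph{generic} if each of its points is the center of a chart of this form. For $n=1$ these are the trivalent train tracks. Our main theorem is the following.

\begin{thm}\label{thm-main}
For a compact metrizable space $\fM$, the following are equivalent:
\begin{enumerate}
\item $\fM$ is a matchbox manifold of dimension $n$;
\item $\fM$ has a flattening presentation by branched $n$-manifolds;
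\item $\fM$ has a flattening presentation by generic branched $n$-manifolds, which thus have at most $n+1$ sheets.
\end{enumerate}
If $\fM$ is a smooth matchbox manifold, then in {\rm(3)} the $M_\ell$ and $p_\ell$ can be taken smooth, and \eqref{eq-presentation} a diffeomorphism.
\end{thm}

Define the \emph{branching number} $\beta(\fM)$ to be the least $s$ such that $\fM$ has a flattening presentation whose terms have at most $s$ sheets. The bound $\beta(\fM)\leq n+1$ cannot be improved, even under the hypotheses of \cite{CHL2}.

\begin{thm}\label{thm-sharp}
For $0\leq k\leq n$ there is a smooth minimal matchbox manifold $\fM_k$ of dimension $n$, without holonomy, such that $\beta(\fM_k)=k+1$.
\end{thm}

Two towers are \emph{interleaved} if, after passing to subsequences, there are immersions
$M_1\leftarrow M_1'\leftarrow M_2\leftarrow M_2'\leftarrow\cdots$
in which the composition of any two consecutive maps is the bonding map.

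\begin{thm}\label{thm-unique}
Two flattening towers have homeomorphic limits if and only if they are interleaved, and every homeomorphism of the limits is a uniform limit of homeomorphisms induced by interleavings. The same holds for smooth towers, diffeomorphisms and smooth interleavings.
\end{thm}

For towers of coverings, approximation by induced continuous maps is due to Rogers and Tollefson \cite{RT}; see \cite[Section~4]{HL} for a recent use. Theorem~\ref{thm-unique} replaces these maps by coverings. For minimal tiling spaces there is a related decomposition of homeomorphisms due to Julien and Sadun \cite{JS}.

We also determine the dimensions in which the triangulations of \cite{CHL2} survive without smoothness.

\begin{thm}\label{thm-triang}
{\rm(a)} If $\fM$ is smooth, or if $n\leq3$, then $\fM$ has a flattening presentation by generic branched manifolds which are polyhedra, with piecewise linear bonding maps. If no bound on the sheets is required, the terms can be triangulated so that all the bonding maps are simplicial.

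{\rm(b)} For each $n\geq4$ there is a minimal matchbox manifold without holonomy, with Cantor transversals, such that no term of any flattening presentation of it is homeomorphic to a polyhedron.
\end{thm}

Clark and Hurder \cite{CH} proved the next statement for smooth $\fM$, and so obtained a conjecture of Fokkink and Oversteegen \cite[Conjecture~4]{FO} under that assumption.

\begin{thm}\label{thm-homog}
Let $\fM$ be a connected matchbox manifold. If $\fM$ is equicontinuous, then it is an inverse limit of covering maps between closed topological manifolds. If $\fM$ is homogeneous, the coverings can be taken regular, so that $\fM$ is a closed manifold or a McCord solenoid.
\end{thm}

As in \cite{CHL1,CHL2}, we obtain $M_\ell$ by collapsing a transverse Cantor foliation, but we build this foliation differently. The deformation theorem of Edwards and Kirby \cite{EK} makes the changes of charts independent of the transverse variable. This step adapts the way in which product charts for a topological submersion are patched together in \cite{Si}. We then collapse thin boxes whose walls are in general position, arranged so that crossing one wall joins at most two sheets. At most $n$ walls meet at a point, and the bound $n+1$ follows.

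Normal forms for branching were considered by Williams \cite{Wi} for attractors, and are standard for branched surfaces in $3$-manifolds \cite{FlO}. When $\G$ is a tree, $M_\G$ is, up to a Euclidean factor, one of the arboreal singularities of Nadler \cite{Na}. We do not know whether trees suffice in Theorem~\ref{thm-main} when $n\geq3$.

Section~\ref{sec-concepts} gives the definitions and characterizes flattening towers. Section~\ref{sec-flat} constructs flat atlases, and Section~\ref{sec-walls} puts the walls in general position. Sections~\ref{sec-cantor} and~\ref{sec-generic} construct the generic quotients, and Section~\ref{sec-limits} completes the proofs of Theorems~\ref{thm-main} and~\ref{thm-unique}. The last three sections prove Theorems~\ref{thm-sharp}, \ref{thm-triang} and~\ref{thm-homog}.

\section{Matchbox manifolds and branched manifolds}\label{sec-concepts}

Throughout, CAT is one of the categories TOP, PL and DIFF, where DIFF means $C^\infty$. The default is TOP. We write $B_r=(-r,r)^n$ and $D_r=[-r,r]^n$, and $d$ denotes a metric on the space under discussion.

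\subsection{Flat atlases}

A \emph{chart} of $\fM$ is a homeomorphism $\vp=(\lambda,\tau)\colon U\to O\times T$, where $U\subset\fM$ and $O\subset\mR^n$ are open and $T$ is compact, metrizable and totally disconnected. After shrinking and reparametrizing we may take $O=\mR^n$, and we often identify $U$ with $O\times T$. A connected subset of $U$ lies in a single \emph{plaque} $O\times\{t\}$. So a change of charts has locally the form
\begin{equation}\label{eq-change}
(\xi,t)\mapsto(g_t(\xi),\theta(t)),
\end{equation}
where the $g_t$ are open embeddings. An atlas is \emph{smooth} if the $g_t$ are smooth and depend continuously on $t$ in the $C^\infty$ topology.

\begin{defn}
An atlas is a \emph{flat} CAT atlas if in \eqref{eq-change} the map $g_t$ is locally independent of $t$ and is a CAT isomorphism onto its image. Charts compatible with it are \emph{flat charts}. A map from an open subset of $\fM$ to any set is \emph{basic} if it is locally a function of $\lambda$ in flat charts. A homeomorphism $h$ between spaces with flat atlases is \emph{flat} near $x$ if $\lambda'\circ h$ is basic near $x$ for a flat chart $(\lambda',\tau')$ at $h(x)$.
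\end{defn}

\begin{lemma}\label{lem-basic}
Let $f$ be basic on an open subset $W$ of a flat chart $\mR^n\times T$, and let $A\subset\mR^n$ and $K\subset W$ be compact.
\begin{enumerate}
\item If $A\times\{t_0\}\subset W$, then $f(\xi,t)=f(\xi,t_0)$ on $O\times C$ for some open $O\supset A$ and clopen $C\ni t_0$. Hence if $A\times T\subset W$, then $T$ has a finite partition into clopen sets $C$ such that $f$ is independent of $t$ on each $A\times C$.
\item There is $\delta>0$ such that $f(x)=f(y)$ whenever $x,y\in K$, $\lambda(x)=\lambda(y)$ and $d(x,y)<\delta$.
\end{enumerate}
\end{lemma}
\proof
The set where $f(\xi,t)=f(\xi,t_0)$ is a neighborhood of $A\times\{t_0\}$, so (1) follows by compactness. For (2), take a Lebesgue number of a cover of $K$ by open sets on which $f$ is a function of $\lambda$.
\endproof

\subsection{Branched manifolds}

We use the nonsingular branched manifolds of Williams \cite{Wi}, written with open charts.

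\begin{defn}
A \emph{chart} of a compact metrizable space $M$ is a continuous map $\pi\colon V\to O$, with $V\subset M$ and $O\subset\mR^n$ open, such that $V$ is the union of the images of finitely many continuous sections of $\pi$, called \emph{sheets}. A CAT \emph{branched $n$-manifold} is such a space with a maximal atlas of charts, any two of which satisfy $\pi'=g\circ\pi$ near each point of their common domain, for a CAT isomorphism $g$ between open subsets of $\mR^n$. It has \emph{at most $s$ sheets} if it is covered by charts which are unions of at most $s$ sheets.
\end{defn}

A chart $\pi$ is open and proper, and its sheets are closed in $V$. If $O'$ is a small cube about $\pi(y)$, then the component of $y$ in $\pi^{-1}(O')$ is the union of the sheets through $y$, restricted to $O'$. These components are charts and form a neighborhood base at $y$. In particular $M$ is locally connected. The chart on $M_\G$ is the projection to $(-1,1)^n$.

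A continuous map $p\colon M'\to M$ is an \emph{immersion} if near each point $\pi\circ p=g\circ\pi'$, for charts $\pi,\pi'$ and a local CAT isomorphism $g$. An immersion $q\colon\fM\to M$ from a space with a flat atlas is defined in the same way, with $\lambda$ in place of $\pi'$. An immersion between closed connected manifolds is a covering map.

\subsection{Flattening towers}

For a tower $\cP$ of surjective immersions, let $p_{m,\ell}\colon M_m\to M_\ell$ denote the composite bonding maps, and $q_\ell\colon\varprojlim\cP\to M_\ell$ the projections. The $q_\ell$ are surjective and closed, and the diameters of their fibers tend uniformly to $0$. Given a chart $\pi\colon V\to O$ of $M_1$, put $V_m=p_{m,1}^{-1}(V)$ and $\pi_m=\pi\circ p_{m,1}\colon V_m\to O$.

\begin{defn}\label{def-flattening}
The tower $\cP$ is \emph{flattening} if $M_1$ is covered by charts $\pi\colon V\to O$, with $O$ connected, having this property: for each $\ell$ there is $m>\ell$ such that $p_{m,\ell}$ is a function of $\pi_m$ on each component of $V_m$.
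\end{defn}

This is a uniform version of the condition in \cite{Wi,BBG,LR}. Uniformity is needed for non-cellular maps, since successive splittings of a train track by summable amounts can converge to a train track. Towers of coverings are flattening. The next result extends the criterion of \cite{LR}.

\begin{prop}\label{prop-flattening}
A tower of surjective CAT immersions is flattening if and only if its limit is a matchbox manifold with a flat CAT atlas for which every $q_\ell$ is a basic immersion.
\end{prop}
\proof
Suppose that the tower is flattening, and let $\pi\colon V\to O$ be as in Definition~\ref{def-flattening}. The map $\pi_m$ is open and proper, and $V_m$ is locally connected. So each component of $V_m$ maps onto $O$, and there are finitely many components. Let $T$ be the inverse limit of these finite sets of components. The natural map $q_1^{-1}(V)\to O\times T$ is continuous and proper. It is onto by compactness, and injective by the flattening property, so it is a homeomorphism. The first coordinates of these charts are the maps $\pi\circ q_1$. Hence the charts form a flat CAT atlas and each $q_\ell$ is an immersion. It is basic, being a function of $\pi\circ q_1$ and of the component in $V_m$.

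Conversely, let $\pi$ be a chart at $y\in M_1$, and put $\xi_0=\pi(y)$ and $Z=q_1^{-1}(y)$. Each point of $Z$ lies in a flat chart $O_x\times T_x$ with first coordinate $\pi\circ q_1$, on which $q_1$ is a function of this coordinate. The chart meets $Z$ in $\{\xi_0\}\times T_x$. Choose finitely many of these charts covering $Z$, and shrink first the $T_x$ and then the $O_x$ to make them disjoint. This gives a flat chart $O'\times Z$ containing $Z$.

Let $O$ be a small cube about $\xi_0$ with $\overline O\subset O'$, and let $V$ be the component of $y$ in $\pi^{-1}(O)$. Then $q_1^{-1}(V)\subset O\times Z$ if $O$ is small enough, and equality holds because plaques are connected. Given $\ell$, partition $Z$ into clopen sets $C$ such that $q_\ell$ is a function of the first coordinate on each $\overline O\times C$. For large $m$, no fiber of $q_m$ meets two of these compact sets. Then the sets $q_m(O\times C)$ form a finite closed partition of $V_m$, and $p_{m,\ell}$ is a function of $\pi_m$ on each of them.
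\endproof

\section{Existence of flat atlases}\label{sec-flat}

We use the following case of \cite[Theorem~5.1]{EK}. Let $U\subset\mR^n$ be open, $K\subset U$ compact, and $E\subset\mR^n$ closed with a neighborhood $E'$. On some neighborhood of the inclusion, in the space of open embeddings $U\to\mR^n$ with the compact-open topology, there is a continuous map $e\mapsto e'$ into the same space which fixes the inclusion and has these properties. The embedding $e'$ is the identity on $K$, and equals $e$ outside a fixed compact subset of $U$. If $e$ is the identity on $U\cap E'$, then $e'$ is the identity on $U\cap E$.

\begin{lemma}\label{lem-extension}
Let $e_t\colon B_4\to\mR^n$ be a continuous family of open embeddings, with $e_{t_0}$ the inclusion. Suppose that $E$ is compact, with a neighborhood $E'$ such that every $e_t$ is the identity on $B_4\cap E'$. Then for $t$ near $t_0$ there is a continuous family of homeomorphisms $H_t$ of $\mR^n$, with $H_{t_0}={\rm id}$, such that $H_t=e_t$ on $D_2$, and $H_t={\rm id}$ on $E$ and outside $D_3$. The same holds for smooth maps and the $C^\infty$ topology.
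\end{lemma}
\proof
Apply the cited theorem to $U=B_4\setminus D_2$, with $K$ a neighborhood of $\partial D_3$. Let $H_t$ be $e_t$ on $D_2$, $e_t'$ on $D_3\setminus D_2$, and the identity elsewhere. In the smooth case put $H_t={\rm id}+\chi\cdot(e_t-{\rm id})$, where $\chi$ is smooth, equal to $1$ on $D_2$ and supported in $D_3$. In both cases, for $t$ near $t_0$, the map $H_t$ is a local isomorphism which is the identity outside a compact set. It is therefore a covering map of $\mR^n$, and so an isomorphism.
\endproof

\begin{prop}\label{prop-straighten}
Let $h\colon\fU\to\fU'$ be a homeomorphism between open subsets of matchbox manifolds, each with a flat atlas, and let $K\subset\fU$ be compact. There is a compactly supported homeomorphism $H$ of $\fU$, arbitrarily close to the identity, such that $h\circ H$ is flat near $K$. If the atlases and $h$ are smooth, then $H$ can be taken to be a diffeomorphism.
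\end{prop}
\proof
Cover $K$ by finitely many sets $D_1\times T$ in flat charts $\mR^n\times T$, each chart having compact closure which $h$ maps into one flat chart of $\fU'$. The last condition persists under small changes of $h$. By induction it is enough to suppose that $h$ is flat near a compact set $L$, and to make it flat near $L\cup(D_1\times T)$ by an arbitrarily small change.

Write $h(\xi,t)=(g_t(\xi),\theta(t))$, and fix $t_0\in T$. For $t$ near $t_0$ we have $g_{t_0}(D_4)\subset g_t(B_5)$ by a degree argument. So $e_t=g_t^{-1}\circ g_{t_0}$ is a continuous family of open embeddings of $B_4$. Put $L_t=\{\xi\in D_4\mid(\xi,t)\in L\}$. By Lemma~\ref{lem-basic}, there is a neighborhood $E'$ of $L_{t_0}$ on which $g_t=g_{t_0}$ for all $t$ near $t_0$. Let $E$ be a compact neighborhood of $L_{t_0}$ in the interior of $E'$.

Choose a clopen neighborhood $C$ of $t_0$ on which Lemma~\ref{lem-extension} applies, so small that for $t\in C$ the map $H_t$ is as close to the identity as required and $L_t\subset{\rm int}\,E$. Put $H(\xi,t)=(H_t(\xi),t)$ on $\mR^n\times C$. On $B_2\times C$ we have $hH(\xi,t)=(g_{t_0}(\xi),\theta(t))$, which is flat. Near $L\cap(\mR^n\times C)$ we have $hH=h$.

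Finitely many such sets $C$ cover $T$, and we may shrink them to a clopen partition. The corresponding maps $H$, extended by the identity, together give the required change.
\endproof

\begin{thm}\label{thm-flat}
Every matchbox manifold has a flat TOP atlas. A smooth matchbox manifold has a flat DIFF atlas defining its smooth structure. If $\fM$ is smooth or $n\leq3$, then $\fM$ has a flat PL atlas.
\end{thm}
\proof
Let $K,K'$ be compact, and suppose that flat atlases given near $K$ and near $K'$ are compatible on an open set $N\supset K\cap K'$. The sets $K\setminus N$ and $K'\setminus N$ have disjoint neighborhoods, so the atlases can be restricted to give a flat atlas near $K\cup K'$. We use this to add, one at a time, finitely many sets $K'=\vp^{-1}(D_1\times T)$ which cover $\fM$.

Suppose that a flat atlas is given on an open set $W\supset K$, and let $U$ be the domain of $\vp$. Then $W\cap U$ has two flat atlases, one from $W$ and one from $\vp$. Apply Proposition~\ref{prop-straighten} to the identity map from the first to the second, and to the compact set $K\cap K'$. Extend the resulting $H$ by the identity to $U$. The chart $\vp\circ H$ is compatible with the atlas of $W$ near $K\cap K'$. This proves the first two assertions.

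For the third, recall that a PL structure on a neighborhood of a compact set $A\subset\mR^n$ agrees near $A$ with a PL structure on all of $\mR^n$ in two cases. One is $n\leq3$ \cite{Mo,Ha}. The other is when the given structure comes from a smooth triangulation, and then the extension does too \cite[\S10]{Mu}.

Repeat the induction inside the flat atlas just obtained, with $\vp$ flat, keeping the PL structures compatible with the smooth one in the second case. Fix $t_0$, and let $A=\{\xi\in D_2\mid(\xi,t_0)\in K\}$. The germ at $\xi$ of the PL structure on the plaque through $(\xi,t)$ is a basic function on $W\cap U$. By Lemma~\ref{lem-basic} it is independent of $t$ near $A\times\{t_0\}$. Extend this structure from a neighborhood of $A$ to $\mR^n$, and use the extension on every plaque of $B_2\times C$, for a small clopen $C\ni t_0$. The result agrees with the given structure near $K\cap(B_2\times C)$. A clopen partition of $T$ into such sets completes the step.
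\endproof

\section{Walls in general position}\label{sec-walls}

From now on $\fM$ has a flat CAT atlas. Fix flat charts $\vp_i=(\lambda_i,\tau_i)\colon U_i\to\mR^n\times T_i$, for $1\leq i\leq\nu$, and put
$$U_i(r)=\vp_i^{-1}(B_r\times T_i),\qquad U_i[r]=\vp_i^{-1}(D_r\times T_i).$$
We choose the charts so that the sets $U_i(1)$ cover $\fM$.

A map from an open subset of $\mR^n$ to $\mR^k$ is a \emph{submersion} at a point if its components are part of a CAT coordinate system there. This forces $k\leq n$. The map is \emph{regular} at a point if it is nonzero there or is a submersion there. Both conditions are open, and both make sense for basic maps on $\fM$.

In TOP we need the following form of the transversality theorem.

\begin{thm}[Kirby--Siebenmann, Quinn]\label{thm-transv}
Let $F\colon B_3\to\mR^k$ be continuous, and regular at each point of a closed subset $A$ of $B_3$. There is a continuous map, equal to $F$ outside a compact subset of $B_2$, which is regular at each point of $A\cup D_1$.
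\end{thm}

This is the relative transversality theorem for maps \cite[Essay~III, Theorem~1.1]{KS}, applied to $0\in\mR^k$ and the compact set $A\cap D_2$. Its dimension restrictions were removed in \cite{Q1,Q2}; see also \cite[Chapter~9]{FQ}. The hypothesis there is a product neighborhood of the zero set near $A\cap D_2$. This follows from regularity by the union lemma for product charts of a submersion \cite[\S6]{Si}, \cite[Essay~II, \S1]{KS}. For $k>n$ the statement follows simply from smooth approximation and Sard's theorem.

\begin{lemma}\label{lem-transv}
In TOP, let $f\colon\fM\to\mR^k$ be continuous and basic, and regular outside an open set $N$. Then $f$ can be changed on a compact subset of $N$ to a continuous basic map which is regular everywhere.
\end{lemma}
\proof
The set where $f$ is not regular is compact. Cover it by sets $\psi_j^{-1}(B_1\times T'_j)$, for $1\leq j\leq m$, where the $\psi_j$ are flat charts with domains in $N$. Let $A_0$ be the complement of their union, and put $A_j=A_{j-1}\cup\psi_j^{-1}(D_1\times T'_j)$.

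Suppose that $f$ is regular on $A_{j-1}$. Partition $T'_j$ into clopen sets $C$ such that $f(\xi,t)=F_C(\xi)$ on $B_3\times C$. Apply Theorem~\ref{thm-transv} to each $F_C$, with $A$ the projection to $B_3$ of $A_{j-1}\cap(B_3\times C)$. This makes $f$ regular on $A_j$. Finally, $A_m=\fM$.
\endproof

\begin{prop}\label{prop-walls}
There are basic CAT functions $\rho_1,\dots,\rho_\nu\colon\fM\to\mR$ and $\eta>0$ such that:
\begin{enumerate}
\item $\rho_i<0$ on $U_i[1]$, and $\rho_i>\eta$ outside $U_i(2)$;
\item for each nonempty set $I$ of indices, $\rho_I=(\rho_i)_{i\in I}$ is a submersion at every point where $|\rho_i|\leq\eta$ for all $i\in I$.
\end{enumerate}
\end{prop}
\proof
By compactness it is enough to satisfy these conditions with $\eta=0$. Take a CAT function $\chi$ on $\mR^n$ equal to $-1$ on $D_1$ and to $1$ outside a compact subset of $B_2$. For $s\in(-1,1)^\nu$, let $\rho_i=\chi\circ\lambda_i-s_i$ on $U_i$, and $\rho_i=1-s_i$ elsewhere. Then (1) holds.

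In DIFF and PL, cover $\fM$ by finitely many flat charts on which all the $\rho_i$ are functions of $\lambda$. Then (2) holds for almost every $s$, by Sard's theorem. The PL version is elementary. Triangulate the domain so that the map $F$ is affine on simplices, and avoid the images of simplices on which its rank is less than $k$. Near a preimage $x$, interior to a simplex $\sigma$, we have $F(x+v+w)=L(v)+F(x+w)$. Here $v$ is tangent to $\sigma$, $w$ is normal to it, and $L$ is linear and onto. So $F$ is a PL submersion at $x$.

In TOP we use downward induction on $k$. Suppose that $\rho_J$ is regular everywhere whenever $|J|>k$. For $|I|=k$, let $E_I$ be the compact set where $\rho_I$ is not regular. No $\rho_j$ with $j\notin I$ vanishes on $E_I$, since $\rho_I$ is a submersion wherever $\rho_{I\cup\{j\}}$ is. Hence the $E_I$ are pairwise disjoint. Choose disjoint open sets $N_I\supset E_I$, contained in $U_i(2)\setminus U_i[1]$ for all $i\in I$, on which no $\rho_j$ with $j\notin I$ vanishes. Change each $\rho_I$ inside $N_I$ by Lemma~\ref{lem-transv}. This preserves (1). In $N_I$, the only $\rho_J$ with $|J|\geq k$ which can vanish is $\rho_I$, and it is now regular. Near the other points nothing has changed. So every $\rho_J$ with $|J|\geq k$ is regular.
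\endproof

\section{Transverse Cantor foliations}\label{sec-cantor}

By compactness and Lemma~\ref{lem-basic}, there is $\e_0>0$ with the following two properties.
\begin{itemize}
\item[(V1)] A set of diameter less than $\e_0$ which meets $U_i[2]$ lies in $U_i(3)$.
\item[(V2)] Suppose that $x,y\in U_i[3]$, $d(x,y)<\e_0$ and $\lambda_i(x)=\lambda_i(y)$. Then $\rho_j(x)=\rho_j(y)$ for all $j$, and $\lambda_j(x)=\lambda_j(y)$ whenever $x,y\in U_j[3]$.
\end{itemize}
Call a set \emph{vertical} if it has diameter less than $\e_0$ and lies in a fiber of $\lambda_i|U_i[3]$ for some $i$. Each $\rho_j$ is constant on a vertical set, and a vertical set which meets $U_j[2]$ lies in one fiber of $\lambda_j$.

A clopen set $C\subset T_i$ is \emph{$\delta$-thin} if $\vp_i^{-1}(\{\xi\}\times C)$ has diameter less than $\delta$ for all $\xi\in D_3$. For every $\delta>0$, the space $T_i$ has a finite partition into $\delta$-thin sets.

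\begin{defn}
An equivalence relation $\sim$ on $\fM$ is \emph{admissible} if:
\begin{enumerate}
\item[(A1)] its classes are vertical;
\item[(A2)] for some $\delta>0$, every vertical set of diameter less than $\delta$ lies in a class;
\item[(A3)] the quotient $\fM/\!\sim$ is Hausdorff.
\end{enumerate}
Its \emph{mesh} is the supremum of the diameters of its classes.
\end{defn}

Admissible relations play the part of the transverse Cantor foliations of \cite{CHL2}.

\begin{lemma}\label{lem-quotient}
Let $q\colon\fM\to M$ be the quotient map of an admissible relation. Then $M$ is a CAT branched manifold, with charts $\pi_i\colon q(U_i(1))\to B_1$ induced by the $\lambda_i$, and $q$ is a basic immersion.
\end{lemma}
\proof
By (A3), $M$ is compact and metrizable and $q$ is closed. By (A1), $U_i(1)$ is saturated and $\pi_i$ is well defined. Partition $T_i$ into $\delta$-thin sets $C$, with $\delta\leq\e_0$ as in (A2). On each $B_1\times C$ the map $q$ is a function of $\lambda_i$. So $q$ is basic, and these finitely many functions are sections of $\pi_i$ whose images cover its domain.

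Let $Z\subset U_i(1)\cap U_j(1)$ be a class, and write $Z=\{\xi_0\}\times S$ in the chart $\vp_i$. The classes in $\{\xi_0\}\times T_i$ are relatively open, so $S$ is clopen. For a small cube $O$ about $\xi_0$, the set $O\times S$ lies in $U_j(1)$ and has diameter less than $\e_0$. By (V2), $\lambda_j=g\circ\lambda_i$ on it, where $g$ is the change of charts along any one of its plaques. As $q$ is closed, $\pi_j=g\circ\pi_i$ near $q(Z)$.
\endproof

The next lemma uses the total disconnectedness of the transversals to control chains of identifications. It takes the place of any hypothesis on holonomy.

\begin{lemma}\label{lem-chains}
For $0<\e\leq\e_0$ there is $0<\delta\leq\e$ such that the equivalence relation generated by any family of vertical sets of diameter less than $\delta$ has vertical classes of diameter less than $\e$.
\end{lemma}
\proof
Partition each $T_i$ into $\e$-thin sets $Q$. Take $\delta\leq\e$ smaller than the distance between any two of the compact sets $\vp_i^{-1}(D_3\times Q)$ with the same $i$. A point of $\fM$ lies in a set $Y=\vp_i^{-1}(\{\xi\}\times Q)$ with $\xi\in B_1$. A vertical set meeting $Y$ lies in $\lambda_i^{-1}(\xi)$, and so lies in $Y$ if its diameter is less than $\delta$. Thus $Y$ is saturated.
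\endproof

\section{Construction of the generic quotients}\label{sec-generic}

\begin{prop}\label{prop-generic}
For $0<\e\leq\e_0$ there is an admissible relation of mesh at most $\e$ whose quotient is a generic CAT branched manifold.
\end{prop}
\proof
\emph{Step 1: the boxes.} Take $\delta$ from Lemma~\ref{lem-chains}, and a partition $\cQ_j$ of each $T_j$ into $\delta$-thin sets. The open sets $\vp_j^{-1}(B_1\times Q)$, for $Q\in\cQ_j$, cover $\fM$. Let $\delta'\leq\delta$ be a Lebesgue number of this cover. Refine each $\cQ_j$ to a partition $\cC_j$ into $\delta'$-thin sets.

Consider the finitely many triples $a=(j,C,C')$, where $C,C'\in\cC_j$ lie in the same member of $\cQ_j$ and may be equal. Assign to them \emph{pairwise distinct} numbers $r_a\in(0,\eta)$, and define the \emph{box}
$$\fB_a=\{x\in U_j\mid\tau_j(x)\in C\cup C',\ \rho_j(x)\leq r_a\}.$$
It is a compact subset of $U_j(2)$. It is a union of vertical sets $\vp_j^{-1}(\{\xi\}\times(C\cup C'))$, which we call its \emph{slices}. Each slice is the union of two \emph{halves}, given by $C$ and $C'$. A slice is \emph{interior} if $\rho_j<r_a$ on it.

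Let $\sim$ be the equivalence relation generated by all slices, and $\approx$ the one generated by the interior slices. By Lemma~\ref{lem-chains}, the classes of $\sim$ are vertical and have diameter less than $\e$.

A vertical set of diameter less than $\delta'$ lies in some $\vp_j^{-1}(\{\xi\}\times Q)$ with $\xi\in B_1$ and $Q\in\cQ_j$. There $\rho_j<0$, so any two of its points lie in a common interior slice. We conclude:
\begin{equation}\label{eq-halves}
\text{every vertical set of diameter less than $\delta'$ lies in one $\approx$-class.}
\end{equation}
This gives (A2), and it applies to each half of each slice.

\emph{Step 2: a neighborhood of a class.} Let $Z$ be a $\sim$-class. In some chart $\vp_i$ we have $Z=\{\xi_0\}\times S$ with $\xi_0\in B_1$. The $\approx$-classes partition $\{\xi_0\}\times T_i$, and they are relatively open by \eqref{eq-halves}. So $S$ is a finite disjoint union of clopen sets $S_v$, for $v\in V$, where the $\{\xi_0\}\times S_v$ are the $\approx$-classes in $Z$.

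Let $O\subset B_1$ be a connected open neighborhood of $\xi_0$, so small that $O\times S$ has diameter less than $\e_0$ and misses every box which misses $Z$. Each $\{\xi\}\times S$ with $\xi\in O$ is vertical. So on $O\times S$ each $\rho_j$ is a function $\overline\rho_j(\xi)$ of $\xi$ alone.

Suppose that $\fB_a$, with $a=(j,C,C')$, meets $Z$. Then $Z$ contains a slice $\{\xi_0\}\times S_a$ of $\fB_a$, and only one, since $\lambda_j$ is constant on $Z$. By (V1), $O\times S\subset U_j(3)$. On this set $\lambda_j$ depends only on $\xi$, by (V2), and $\tau_j$ depends only on $t$, because $O$ is connected. Therefore
\begin{equation}\label{eq-box}
\fB_a\cap(O\times S)=\{\xi\in O\mid\overline\rho_j(\xi)\leq r_a\}\times S_a,
\end{equation}
and each set $\{\xi\}\times S_a$ in \eqref{eq-box} is an entire slice of $\fB_a$.

It follows that $O\times S$ is saturated. As $O$ shrinks, these sets form a neighborhood base of the compact set $Z$. So distinct classes have disjoint saturated open neighborhoods. This proves (A3), and $\sim$ is admissible.

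\emph{Step 3: the local model.} Call a box which meets $Z$ \emph{critical} if $\overline\rho_j(\xi_0)=r_a$. Shrink $O$ so that $\overline\rho_j<r_a$ on $O$ for all other boxes meeting $Z$. By \eqref{eq-box}, the slices of those other boxes generate the partition $\{S_v\}$ on every $\{\xi\}\times S$.

Since the numbers $r_a$ are distinct, different critical boxes have different indices $j$. By Proposition~\ref{prop-walls}(2), the functions $u_a=\overline\rho_j-r_a$ of the critical boxes are part of a CAT coordinate system $u$ centered at $\xi_0$. In particular, there are at most $n$ critical boxes. Shrink $O$ and rescale so that $u(O)=(-1,1)^n$.

For a critical box, each half of the slice $\{\xi_0\}\times S_a$ lies in one $\approx$-class, by \eqref{eq-halves}. So $S_a$ meets at most two of the sets $S_v$. If it meets two, join the corresponding vertices by an edge labeled $a$. This defines a graph $\G$ on $V$ with at most $n$ edges. It is connected because $Z$ is a single $\sim$-class.

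By \eqref{eq-box}, the relation $\sim$ on $O\times S$ first collapses each $\{\xi\}\times S_v$ to a point, and then identifies the two ends of the edge $a$ wherever $u_a(\xi)\leq0$. So the quotient of the saturated open set $O\times S$ is $M_\G$. Its chart is $u\circ\pi_i$, and its center is the image of $Z$.
\endproof

\section{Inverse limit presentations}\label{sec-limits}

\begin{lemma}\label{lem-tower}
Given admissible relations with meshes tending to $0$, a subsequence of their quotients forms a flattening CAT presentation of $\fM$. The flat atlas of the limit is the given one.
\end{lemma}
\proof
Pass to a subsequence in which the mesh of $\sim_{\ell+1}$ is less than the constant in (A2) for $\sim_\ell$. The quotient maps then satisfy $q_\ell=p_\ell\circ q_{\ell+1}$, for continuous surjections $p_\ell$. These commute with the charts $\pi_i$ of Lemma~\ref{lem-quotient}, so they are immersions. The map $(q_\ell)$ from $\fM$ to the limit is continuous. It is injective because the meshes tend to $0$, and onto by compactness. The $q_\ell$ are basic immersions, so the tower is flattening by Proposition~\ref{prop-flattening}. Finally, $\pi_i\circ q_1=\lambda_i$.
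\endproof

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Clearly (3) implies (2), and (2) implies (1) by Proposition~\ref{prop-flattening}. Given (1), choose a flat atlas by Theorem~\ref{thm-flat}, in DIFF if $\fM$ is smooth. Then apply Proposition~\ref{prop-generic} and Lemma~\ref{lem-tower}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-unique}]
Give the limits $\fM$ and $\fM'$ the flat atlases of Proposition~\ref{prop-flattening}. An interleaving induces a flat CAT isomorphism between them. Conversely, Proposition~\ref{prop-straighten}, with $K=\fM$, approximates any homeomorphism or diffeomorphism $\fM\to\fM'$ by a flat one $h$. Then all the maps $q'_m\circ h$ and $q_m\circ h^{-1}$ are basic immersions.

We claim that any basic immersion $f\colon\fM\to M'$ equals $f_\ell\circ q_\ell$ for large $\ell$, where $f_\ell$ is an immersion. Cover $\fM$ by open sets $W$ on each of which $f$ is a function of $\pi\circ q_1$ and $\pi'\circ f=g\circ\pi\circ q_1$. Here $\pi$ and $\pi'$ are charts of $M_1$ and $M'$, and $g$ is a local CAT isomorphism. For large $\ell$, each fiber of $q_\ell$ lies in some $W$. Then $f$ is constant on the fibers, so $f_\ell$ exists and is continuous. Since $q_\ell$ is closed, $\pi'\circ f_\ell=g\circ\pi\circ p_{\ell,1}$ near each point. This proves the claim.

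Apply the claim alternately on $\fM$ and $\fM'$. Since the projections are onto, the resulting immersions compose to the bonding maps. They form an interleaving which induces $h$.
\end{proof}

\begin{remark}
{\rm Thus if two solenoids over closed connected manifolds are diffeomorphic, some term of one tower smoothly covers the base of the other. Let $\Sigma$ generate the group $\mZ/28$ of homotopy $7$-spheres, and let $p$ be prime. The $p^k$-fold cyclic cover of $(S^1\times S^6)\#\Sigma$ is $(S^1\times S^6)\#p^k\Sigma$, which is not diffeomorphic to $S^1\times S^6$ by \cite{Sch}. So the $p$-adic solenoids over $(S^1\times S^6)\#\Sigma$ and $S^1\times S^6$ are homeomorphic but not diffeomorphic. This confirms, for such $\Sigma$, a conjecture of Verjovsky \cite[Example~1]{Ve}.}
\end{remark}

\section{Lower bounds for branching}\label{sec-lower}

Let $\fD$ be the suspension of a Sturmian subshift, with its flow written $(x,s)\mapsto x+s$. It is minimal, has no closed orbits, and fibers over the circle. Like any infinite subshift, a Sturmian subshift contains two distinct sequences which agree at all negative places. These give points $a\neq b$ in one fiber of $\fD$ such that $d(a+s,b+s)\to0$ as $s\to-\infty$.

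\begin{proof}[Proof of Theorem~\ref{thm-sharp}]
Let $\fM_k=\fD^k\times\mT^{n-k}$, with the maximum metric. It is smooth, minimal and without holonomy. The case $k=0$ is trivial, so assume that $k\geq1$. Multiplying a generic presentation of $\fD^k$ by $\mT^{n-k}$ shows that $\beta(\fM_k)\leq k+1$.

The bundle projection $\varpi\colon\fM_k\to\mT^n$ defines a flat atlas, whose coordinates $\lambda$ are the local lifts of $\varpi$. Take any flattening presentation of $\fM_k$. By Propositions~\ref{prop-flattening} and~\ref{prop-straighten}, we may change the homeomorphism \eqref{eq-presentation} so that all $q_\ell$ are basic immersions for this atlas. Cover $\fM_k$ by open sets $W$ on each of which $\pi\circ q_1$ is a function of $\varpi$, for some chart $\pi$ of $M_1$. Fix $\ell$ so large that every fiber of $q=q_\ell$ has diameter less than $d(a,b)$ and lies in some $W$.

Let $x_0=(a,\dots,a,0)$, and for $1\leq i\leq k$ obtain $x_i$ from $x_0$ by putting $b$ in the $i$-th place. The group $\mR^k$ acts on the factor $\fD^k$, and $\varpi(x_i+v)$ does not depend on $i$. Put
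$$f_i(v)=d\big(q(x_0+v),\,q(x_i+v)\big),\qquad v\in[-R,0]^k.$$
On the face $v_i=0$, the points $x_0+v$ and $x_i+v$ are at distance $d(a,b)$, so $f_i>0$. On the face $v_i=-R$ they are at distance $d(a-R,b-R)$. Since $q$ is basic, Lemma~\ref{lem-basic}(2) lets us fix $R$ so large that $f_i=0$ on this face, for each $i$.

By the Poincar\'e--Miranda theorem, for every small $s>0$ there is $v(s)$ in the cube with $f_i(v(s))=is$ for $1\leq i\leq k$. The points
$$y_i(s)=q(x_i+v(s)),\qquad 0\leq i\leq k,$$
are pairwise distinct, as they have different distances from $y_0(s)$.

Let $s\to0$ along a sequence for which $v(s)$ converges, say to $v$. All the points $x_i+v$ lie in one fiber $q^{-1}(y)$, and hence in one $W$. For small $s$ the points $x_i+v(s)$ also lie in $W$, so $\pi(p_{\ell,1}(y_i(s)))$ does not depend on $i$. Since $p_{\ell,1}$ is an immersion, any chart of $M_\ell$ at $y$ therefore takes the same value at the $k+1$ distinct points $y_i(s)$, once $s$ is small. That chart is not a union of $k$ sheets. Hence $\beta(\fM_k)\geq k+1$.
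\end{proof}

\section{Triangulations}\label{sec-triang}

\begin{proof}[Proof of Theorem~\ref{thm-triang}(a)]
By Theorem~\ref{thm-flat}, $\fM$ has a flat PL atlas. Proposition~\ref{prop-generic} and Lemma~\ref{lem-tower} give a generic PL presentation. Each $M_\G$ is a polyhedron, with a PL finite-to-one projection. A continuous map into $M_\G$ is PL if its composition with this projection is PL. So the local models make each $M_\ell$ a compact polyhedron, and the immersions $p_\ell$ are PL.

For the second assertion we use the collaring construction of \cite{Sa,LR}. Let $q\colon\fM\to M$ be one of the quotients above. Triangulate $M$ so finely that, for each simplex $\sigma$, the simplices meeting $\sigma$ lie in one chart $q(U_i(1))$. The image of a plaque of $U_i(1)$ is a sheet. By invariance of domain it contains each of these $n$-simplices whose interior it meets, and the interiors of $n$-simplices are dense in it. So it contains $\sigma$ if it meets the interior $\mathring\sigma$. The lifts of $\sigma$ to plaques are thus parametrized by a clopen set $T_\sigma\subset T_i$, and $q^{-1}(\mathring\sigma)=\mathring\sigma\times T_\sigma$. Restriction to a face $\sigma'$ is a continuous map $T_\sigma\to T_{\sigma'}$.

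By induction on dimension, choose fine clopen partitions of the $T_\sigma$ such that these maps send members into members. Collapse each $\{y\}\times C$, where $y\in\mathring\sigma$ and $C$ is a member of the partition of $T_\sigma$. The quotient is a finite cell complex, with one closed cell for each pair $(\sigma,C)$, and this cell maps homeomorphically onto $\sigma$. The relation satisfies (A1) and (A3). It satisfies (A2) because a small vertical set lies in one fiber of $q$, and the compact sets $\sigma\times C$ are disjoint for fixed $\sigma$. Refining the partitions successively and applying Lemma~\ref{lem-tower} gives a flattening presentation over $M$. Its bonding maps are simplicial for the lifts of the barycentric subdivision of $M$.
\end{proof}

\begin{lemma}\label{lem-pullback}
If a closed $n$-manifold $N$ has a locally injective continuous map $f$ into a compact $n$-dimensional polyhedron, then $N$ is triangulable.
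\end{lemma}
\proof
The map $f$ is finite-to-one, so the components of the preimage of a small set are uniformly small. Triangulate the polyhedron so finely that $f$ is injective on each component of the preimage of the union of two intersecting simplices. Over an open $n$-simplex, $f$ is a proper local homeomorphism by invariance of domain, hence a trivial finite covering. The closure of each lift maps homeomorphically onto the closed simplex. These closed cells cover $N$, since the preimage of the $(n-1)$-skeleton is nowhere dense. If two of them meet, then $f$ is injective on their union, so they meet in a common face. They therefore triangulate $N$.
\endproof

\begin{proof}[Proof of Theorem~\ref{thm-triang}(b)]
If $n=4$, let $m=4$ and let $P$ be Freedman's $E_8$ manifold \cite{FQ}. If $n\geq5$, let $m=5$ and let $P$ be the closed $5$-manifold of Galewski and Stern \cite{GS} with $Sq^1\Delta(P)\neq0$, where $\Delta$ is the Kirby--Siebenmann class. Put
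$$N_k=\big((S^1\times S^{m-1})\,\#\,3^kP\big)\times\mT^{n-m}.$$
Unwrapping the circle gives threefold coverings $N_{k+1}\to N_k$. The limit $\fM$ is a suspension of the $3$-adic odometer. So it is minimal, without holonomy, and has Cantor transversals.

No $N_k$ is triangulable. For $n=4$, a triangulated manifold is PL by the Poincar\'e conjecture, and hence smoothable. But $N_k$ is spin with signature $\pm8\cdot3^k$, which Rokhlin's theorem forbids for a smooth manifold. For $n\geq5$, we have $Sq^1\Delta(N_k)\neq0$, since this characteristic number of $5$-manifolds is additive under connected sum, and $\Delta$ pulls back to the product with a torus. By \cite{GS} and the theorem of Manolescu \cite{Ma}, no closed manifold of dimension at least $5$ with $Sq^1\Delta\neq0$ is triangulable.

By Theorem~\ref{thm-unique}, each term $M_\ell$ of any flattening presentation of $\fM$ receives an immersion from some $N_k$. This map is locally injective, and $M_\ell$ has dimension $n$. By Lemma~\ref{lem-pullback}, $M_\ell$ is not homeomorphic to a polyhedron.
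\end{proof}

\section{Equicontinuous and homogeneous matchbox manifolds}\label{sec-equi}

We state equicontinuity of the holonomy in terms of paths, so that no leafwise metric is needed. Call $\fM$ \emph{equicontinuous} if for each $\e>0$ there is $\delta>0$ with this property: for every path $\gamma\colon[0,1]\to\fM$ and every $y$ with $d(\gamma(0),y)<\delta$, there is a path $\gamma'$ starting at $y$ with $d(\gamma(s),\gamma'(s))<\e$ for all $s$.

Fix a flat atlas and the notation of Section~\ref{sec-cantor}. For $z\in U_i[1]$ and $z'$ close to $z$, put
$$[z,z']=\vp_i^{-1}(\lambda_i(z),\tau_i(z')).$$
Flat changes of charts are locally products. So there is a neighborhood of the diagonal on which $[z,z']$ is independent of $i$ and continuous, and $\{z,[z,z']\}$ is vertical. The point $[z,z']$ tends to $z$ uniformly as $d(z,z')\to0$, and equals $z'$ if $\{z,z'\}$ is vertical.

Call two paths \emph{parallel} if $\{\gamma(s),\gamma'(s)\}$ is vertical for all $s$. While $\gamma$ is in $U_i(1)$, such a path $\gamma'$ has the same coordinate $\lambda_i$ and has constant $\tau_i$. So it is determined by $\gamma$ and its initial point.

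\begin{proof}[Proof of Theorem~\ref{thm-homog}]
Let $\fM$ be equicontinuous. Given $\e\leq\e_0$, take $\delta$ from Lemma~\ref{lem-chains}. Replacing a shadowing path $\gamma'$ by $[\gamma,\gamma']$, we find $\delta'>0$ with the following property. If $\{x,y\}$ is vertical and $d(x,y)<\delta'$, then every path from $x$ has a parallel path from $y$, which stays at distance less than $\delta$ from it.

Let $R$ be the set of pairs $(\gamma(1),\gamma'(1))$, for parallel paths with $d(\gamma(0),\gamma'(0))<\delta'$. These pairs are vertical and at distance less than $\delta$. They include all vertical pairs at distance less than $\delta'$. So the equivalence relation generated by $R$ satisfies (A1) and (A2), and has mesh at most $\e$.

By concatenating paths, we see that whether $((\xi,t),(\xi,t'))$ belongs to $R$, in the chart $\vp_i$, does not depend on $\xi\in B_1$. So the classes in $U_i(1)$ are the sets $\{\xi\}\times C$, with $C$ ranging over a fixed clopen partition of $T_i$. Thus the relation is admissible and its quotient is a closed manifold. Lemma~\ref{lem-tower} presents $\fM$ by a tower of coverings.

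Now let $\fM$ be homogeneous. By the theorem of Effros \cite{Ef}, for each $\e>0$, any two sufficiently close points are related by a homeomorphism $h$ which is $\e$-close to the identity. As in \cite{CH}, taking $\gamma'=h\circ\gamma$ shows that $\fM$ is equicontinuous. So it is presented by a tower of coverings as above.

It remains to make the coverings regular. This step is due to Fokkink and Oversteegen \cite{FO}, and we include a short argument for topological manifolds. Let $F$ be a fiber of $q_1$. The closure $G$ of the monodromy group of $\pi_1(M_1)$ is a profinite group acting transitively on $F$. If $h$ is close to the identity, then $h'(z)=[z,h(z)]$ is continuous and $q_1\circ h'=q_1$, by (A2). So $h'$ commutes with path lifting, and $h'|F$ commutes with $G$.

Fix $x\in F$. By the theorem of Effros, every point of $F$ near $x$ is $h'(x)$ for such an $h$. So the stabilizer $G_x$ fixes a neighborhood of $x$ pointwise. After discarding initial terms of the tower, we may therefore assume that $G_x$ is trivial. Then $F\cong G$, and a descending base of open normal subgroups of $G$ defines a tower of regular coverings of $M_1$ with limit $\fM$.
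\end{proof}

\end{document}
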